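\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{Mendescon}{Mendes' Conjecture}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Classification of Anosov diffeomorphisms of the plane]{The topological classification of\\ Anosov diffeomorphisms of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diffeomorphism of the plane is \emph{Anosov} if it has stable and unstable foliations with respect to some complete Riemannian metric. Mendes conjectured that such a map is topologically conjugate to a hyperbolic linear map or to a translation. Groisman and Nitecki proved this for time-one maps of flows, and Matsumoto gave a counterexample without fixed points. We determine all the conjugacy classes. An Anosov diffeomorphism with a fixed point is always conjugate to a linear map. Those without fixed points fall into the class of the translation, the class of the glide reflection, and a continuum of further classes, in bijection with the ordered pairs of nonempty countable cyclic order types.
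\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

On a compact surface the topological classification of Anosov diffeomorphisms is classical: each is conjugate to a linear automorphism of the torus. On an open surface hyperbolicity depends on the metric, and it need not produce any recurrence. White \cite{White} found a complete metric on $\R^2$ which makes a translation hyperbolic, and this led Mendes \cite{Mendes} to study the following class of maps.

\begin{definition}\label{dfn:Anosov}
A $C^1$ diffeomorphism $f\colon\R^2\to\R^2$ is \textbf{Anosov} if it has an \textbf{Anosov structure}, that is, a complete continuous Riemannian metric together with
\begin{description}
\item[Foliations] continuous foliations $\cF^s$ and $\cF^u$, each preserved by $f$, whose leaves are $C^1$ curves depending continuously on the point in the $C^1$ topology;
\item[Estimates] constants $C>0$ and $\lambda>1$ such that
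\[
\|Df^{n}v\|\le C\lambda^{-n}\|v\|,\qquad \|Df^{-n}w\|\le C\lambda^{-n}\|w\|
\]
for all $n\ge1$, all $v$ tangent to $\cF^s$ and all $w$ tangent to $\cF^u$.
\end{description}
\end{definition}

Conjugacy will always mean topological conjugacy. We write
\[
L(x,y)=(2x,y/2),\qquad T(x,y)=(x+1,y),\qquad G(x,y)=(x+1,-y).
\]
Mendes showed that an Anosov diffeomorphism has at most one nonwandering point, and raised the problem of listing the conjugacy classes. His proposed answer, in the form given in \cite{GN2}, was

\begin{Mendescon}
Every orientation-preserving Anosov diffeomorphism of $\R^2$ is conjugate to $L$ or to $T$.
\end{Mendescon}

\noindent(One must of course allow for the signs of the eigenvalues, since $-L$ is Anosov.)

Groisman and Nitecki \cite{GN1} constructed infinitely many Anosov structures that are distinct under conjugacies respecting the foliations, but the underlying maps are all conjugate to $L$ or $T$. In \cite{GN2} they proved the conjecture for time-one maps of $C^1$ flows. Matsumoto \cite{Mat} then constructed an Anosov diffeomorphism which has no fixed point and is not conjugate to a translation. More recently Li, Rojas and Roma\~na \cite{LRR} determined which affine maps are Anosov for some complete metric. These results leave two questions open: whether the conjecture holds when there is a fixed point, and what should replace it when there is none.

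We answer both. The missing models are restrictions of $L$ to discs shaped like a double comb (Figure~\ref{fig:comb}).

\begin{definition}\label{dfn:comb}
An open set $I\subset(0,\infty)$ is \textbf{admissible} if $2I=I$ and $\emptyset\ne I\ne(0,\infty)$. For admissible $I$ and $J$, the \textbf{comb map} $L_{I,J}$ is the restriction of $L$ to the invariant open set
\[
D_{I,J}=(0,\infty)^2\ \cup\ (\R\times I)\ \cup\ (J\times\R).
\]
\end{definition}

The set $D_{I,J}$ deformation retracts to its intersection with $[0,\infty)^2$, which is star-shaped about $(1,1)$. By the Riemann mapping theorem it is diffeomorphic to $\R^2$, so we may regard $L_{I,J}$ as a diffeomorphism of the plane.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.75]
\fill[gray!25] (0,0) rectangle (4.4,4.4);
\foreach \a in {2,1,0.5,0.25,0.125,0.0625}{
 \fill[gray!25] (-2,{1.2*\a}) rectangle (0,{1.9*\a});
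 \fill[gray!25] ({1.2*\a},-2) rectangle ({1.9*\a},0);
 \draw[very thick] (0,{1.2*\a})--(0,{1.9*\a});
 \draw[very thick] ({1.2*\a},0)--({1.9*\a},0);}
\draw[dashed,->,domain=0.45:4.3,samples=60] plot (\x,{1.9/\x});
\node at (-1,3.1) {$\{0\}\times I$};
\node at (3.1,-0.45) {$J\times\{0\}$};
\end{tikzpicture}
\caption{The disc $D_{I,J}$}\label{fig:comb}
\end{center}
\end{figure}

\begin{ThmA}
Let $f$ be an Anosov diffeomorphism of $\R^2$, not necessarily preserving orientation.
\begin{enumerate}
\item If $f$ has a periodic point, it is conjugate to one of the four linear maps $(x,y)\mapsto(\pm2x,\pm y/2)$.
\item Otherwise $f$ is conjugate to $T$, to $G$, or to a comb map $L_{I,J}$.
\end{enumerate}
\end{ThmA}

An admissible set $I$ projects to a proper open subset of the oriented circle $(0,\infty)/(y\sim2y)$. Let $\cC(I)$ be the set of components of this subset, with its cyclic order. Below, ``countable'' includes ``finite''.

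\begin{ThmB}
The maps $L_{I,J}$ and $L_{I',J'}$ are conjugate if and only if $\cC(I)\cong\cC(I')$ and $\cC(J)\cong\cC(J')$ as cyclically ordered sets. No other two maps listed in Theorem A are conjugate. Every nonempty countable cyclically ordered set is isomorphic to some $\cC(I)$.
\end{ThmB}

\begin{ThmC}
Every map listed in Theorem A has an Anosov structure. The metric and the foliations can be chosen $C^\infty$, with the foliations orthogonal and the derivatives of the map and its inverse bounded.
\end{ThmC}

Together these theorems give a complete classification. They also extend the results of \cite{Mat} and \cite{GN2} as follows.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item There are exactly $2^{\aleph_0}$ conjugacy classes of orientation-preserving Anosov diffeomorphisms of $\R^2$ without fixed points.
\item An Anosov diffeomorphism which is the time-one map of a continuous flow is conjugate to $L$ or $T$.
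\item If at least one of $\cF^s$, $\cF^u$ has no infinite family of leaves that are pairwise nonseparated in the leaf space, then $f$ is conjugate to a hyperbolic linear map, to $T$, or to $G$.
\end{enumerate}
\end{corollary}

The proof of Theorem A is organized around the set $S$ of points with nonempty forward prolongation. There are three cases:
\begin{description}
\item[Case 1] $f$ has a periodic point;
\item[Case 2] $S$ is empty;
\item[Case 3] $f$ has no periodic point and $S$ is nonempty.
\end{description}
Case 2 is classical. In the other two, the foliations provide coordinates in which $f$ is linear on a closed invariant region containing $S$. The rest of the plane consists of half-planes, over which the conjugacy extends with no reference to the foliations. Section~\ref{sec:tools} develops the tools, Section~\ref{sec:class} proves Theorem A, and Section~\ref{sec:comb} proves Theorems B and C and Corollary~\ref{cor:main}.

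Several ideas come from earlier work. Prolongations are used in this setting in \cite{Mendes,GN2}. The plan of linearizing an invariant neighborhood of the fixed point by means of the foliations, and then extending, is that of \cite{GN2}, where the extension relies on the flow. The invariant lines of leaves in Case 3 are axes in the sense of Barbot \cite{Barbot} (see also \cite[\S3.3]{BM}), and the resulting picture resembles a corner of a scalloped region of an Anosov flow \cite{Fenley}. Restricting $L$ to an invariant disc and changing the metric is the method of \cite{GN1}. Infinite families of Reeb components shifted by the map, which the teeth of our combs imitate, are the mechanism of Matsumoto's example \cite{Mat}.

\section{Prolongations and invariant foliations}\label{sec:tools}

\subsection{Preliminaries on plane homeomorphisms}

In this subsection a \textbf{plane} is any space homeomorphic to $\R^2$. A \textbf{line} is a closed subset homeomorphic to $\R$. By the Jordan--Schoenflies theorem a line has two sides, and the closure of each is homeomorphic to a closed half-plane.

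\begin{definition}
Let $g$ be a homeomorphism of a plane. The \textbf{forward prolongation} $\cJ^+(z)$ is the set of limits of sequences $g^{k_n}(z_n)$ with $z_n\to z$ and $k_n\to+\infty$. We put
\[
S(g)=\{z:\cJ^+(z)\neq\emptyset\},\qquad U(g)=\bigcup_z\cJ^+(z)=S(g^{-1}).
\]
\end{definition}

Both sets are $g$-invariant and are respected by conjugacies. For the four linear maps in Theorem A, $S$ is the $y$-axis and $U$ is the $x$-axis. Indeed, if $(x_n,y_n)$ and its $k_n$-th image both converge, then $x_n\to0$ and $2^{-k_n}y_n\to0$; conversely, for even $k$ the $k$-th image of $(2^{-k}x,y)$ is $(x,2^{-k}y)$. The same argument gives
\begin{equation}\label{eqn:SU}
S(L_{I,J})=\{0\}\times I,\qquad U(L_{I,J})=J\times\{0\}.
\end{equation}

\begin{remark}\label{rmk:proper}
Periodic points lie in $S(g)$, and a compact set meeting infinitely many of its iterates contains a point of $S(g)$. So if $B$ is a closed set disjoint from $S(g)$ and $g^d(B)=B$ with $d\ge1$, then $g^d$ generates a free and properly discontinuous action of $\Z$ on $B$.
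\end{remark}

A \textbf{region} is a closed connected subset $N$ of a plane which is a topological surface with (possibly empty) boundary, and has no compact boundary component. The boundary components are then lines, which we call the \textbf{edges} of $N$. The interior of $N$ is connected, so it lies on one side of any edge $\Gamma$. The closure of the other side is the \textbf{wing} $B_\Gamma$. Thus $B_\Gamma\cap N=\Gamma$.

\begin{lemma}\label{lem:wings}
The wings of a region $N$ are pairwise disjoint, form a locally finite family, and together with $N$ cover the plane.
\end{lemma}

\begin{proof}
Let $\Gamma\ne\Gamma'$ be edges. The connected set $B_\Gamma$ misses $\Gamma'$ and contains $\Gamma$, which lies outside $B_{\Gamma'}$. Hence $B_\Gamma\cap B_{\Gamma'}=\emptyset$.

Since $N$ is closed, every point of the plane has a disc neighborhood meeting at most one edge. If this disc meets a wing without meeting its edge, it lies in that wing. So it meets at most one wing, and the family is locally finite.

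It follows that $N\cup\bigcup_\Gamma B_\Gamma$ is closed. It is also open, by invariance of domain, because near a point of an edge it consists of two half-discs glued along their diameters. Hence it is the whole plane.
\end{proof}

Call a region $N$ \textbf{adapted} to $g$ if $g(N)=N$, $S(g)\subset N$, and no periodic edge of $N$ meets $S(g)$.

\begin{prop}\label{prop:extend}
Let $N$ and $N'$ be regions adapted to the plane homeomorphisms $g$ and $g'$. Any conjugacy $h\colon N\to N'$ between $g|N$ and $g'|N'$ extends to a conjugacy between $g$ and $g'$.
\end{prop}

\begin{proof}
The map $h$ takes edges to edges. Choose one edge $\Gamma$ in each $g$-orbit of edges, and write $\Gamma'=h(\Gamma)$, $B=B_\Gamma$ and $B'=B_{\Gamma'}$. If $\Gamma$ is not periodic, let $H\colon B\to B'$ be any homeomorphism of half-planes extending $h|\Gamma$.

Suppose $\Gamma$, and hence $\Gamma'$, has least period $d$. Then $B$ misses $S(g)$. By Remark~\ref{rmk:proper}, $B/g^d$ is a Hausdorff surface with universal cover $B$. Its boundary is the circle $\Gamma/g^d$, which generates its fundamental group $\Z$. Attaching a disc along this circle gives a simply connected surface without boundary. This is not a sphere, since $B/g^d$ is not a disc, so it is a plane. By the Schoenflies theorem $B/g^d\cong S^1\times[0,\infty)$, and the same holds for $B'/g'^d$.

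The homeomorphism of boundary circles induced by $h$ therefore extends to a homeomorphism $B/g^d\to B'/g'^d$. Let $H\colon B\to B'$ be the lift which agrees with $h$ on $\Gamma$. The lifts $H\circ g^d$ and $g'^d\circ H$ agree on $\Gamma$, so they are equal.

In both cases the formula $g'^k\circ H\circ g^{-k}$ gives a well-defined extension of $h$ to each wing $g^k(B)$. By Lemma~\ref{lem:wings} these extensions and $h$ fit together into a homeomorphism of planes, which conjugates $g$ to $g'$.
\end{proof}

\subsection{Preliminaries on the two foliations}

From now on $f$ has an Anosov structure, $S=S(f)$ and $U=U(f)$. The stable and unstable leaves through $z$ are $W^s(z)$ and $W^u(z)$. Replacing $f$ by $f^{-1}$ exchanges the two foliations and exchanges $S$ with $U$. We use the resulting symmetric form of each statement freely.

The estimates in Definition~\ref{dfn:Anosov} force the foliations to be transverse. We use the following classical facts about transverse foliations of the plane \cite{Kaplan,HR}.
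\begin{enumerate}
\item[(F1)] Each foliation is orientable, and each leaf is a line.
\item[(F2)] A stable leaf and an unstable leaf have at most one common point, where they cross.
\item[(F3)] Every compact arc of a leaf lies in the interior of a \textbf{box}, that is, an embedded square whose vertical segments are stable arcs and whose horizontal segments are unstable arcs.
\item[(F4)] The space of stable leaves is a possibly non-Hausdorff $1$-manifold, and each unstable leaf projects homeomorphically onto an open subset of it.
\end{enumerate}
Since leaves vary continuously in the $C^1$ topology, the stable and unstable arcs of a given box have bounded length.

We write $[z,w]$ for the point $W^s(z)\cap W^u(w)$, when it exists. By (F2) and (F3), this bracket is defined and continuous on an open set of pairs containing the diagonal.

A \textbf{stable band} is a nonempty, open, connected union of stable leaves. Unstable bands are defined in the same way.

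\begin{lemma}\label{lem:band}
Let $\Omega$ be a stable band.
\begin{enumerate}
\item The intersection of $\Omega$ with an unstable leaf is empty or an open interval.
\item Each $z\in\partial\Omega$ is the center of an arbitrarily small box $[-1,1]^2$ which meets $\Omega$ in $(0,1]\times[-1,1]$. Thus $\overline\Omega$ is a region with interior $\Omega$, and its edges are stable leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $w$ lies between two points of $\Omega$ on an unstable leaf. By (F2), $W^s(w)$ separates these points. So it meets the connected set $\Omega$, and $w\in\Omega$. This proves (1).

By (1), a box centered at $z\in\partial\Omega$ meets $\Omega$ in $K\times[-1,1]$, where $K$ is an interval with $0\in\overline K\setminus K$. Shrinking and reparametrizing the box gives the form in (2). In particular $\partial\Omega$ meets each stable leaf in an open and closed subset of that leaf, and is locally a single stable arc. Its components are therefore leaves.
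\end{proof}

\subsection{Action of $f$ on the leaves}

\begin{remark}\label{rmk:leaf}
Leaves are closed and embedded, hence complete in their arclength metrics. If $f^d$ preserves a stable leaf ($d\ge1$), a high power of $f^d$ is a contraction of it. So $f^d$ has exactly one fixed point on the leaf, and this point attracts the whole leaf.
\end{remark}

Call a leaf $\ell$ of either foliation \textbf{axial} if some leaf of the other foliation meets $f^k(\ell)$ for infinitely many $k\in\Z$. Iterates of axial leaves are axial. The next two lemmas locate the prolongations of $f$.

\begin{lemma}\label{lem:prol}
Let $w\in\cJ^+(z)$, $z'\in W^s(z)$ and $w'\in W^u(w)$. Then there are integers $k_n\to+\infty$ and points $z_n$ with
\[
z_n\in W^u(z'),\quad z_n\to z',\qquad f^{k_n}(z_n)\in W^s(w'),\quad f^{k_n}(z_n)\to w'.
\]
Consequently $S$ is a union of stable leaves and $U$ is a union of unstable leaves. Moreover $W^u(z)$ is axial for $z\in S$, and $W^s(w)$ is axial for $w\in U$.
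\end{lemma}

\begin{proof}
Take $a_n\to z$ and $k_n\to+\infty$ with $f^{k_n}(a_n)\to w$. A box around the stable arc from $z$ to $z'$ shows that $b_n=[a_n,z']$ exists for large $n$, tends to $z'$, and is joined to $a_n$ by a stable arc of bounded length. Hence $f^{k_n}(b_n)\to w$.

Likewise $c_n=[w',f^{k_n}(b_n)]$ exists for large $n$, tends to $w'$, and is joined to $f^{k_n}(b_n)$ by an unstable arc of bounded length. Then $z_n=f^{-k_n}(c_n)$ lies on $W^u(b_n)=W^u(z')$, and its distance to $b_n$ tends to zero.
\end{proof}

\begin{lemma}\label{lem:axial}
Let $\Omega$ be a stable band with $f^d(\Omega)=\Omega$ for some $d\geq1$. If no edge of $\overline\Omega$ is periodic, then $\Omega$ contains every axial stable leaf.
\end{lemma}

\begin{proof}
Let $\ell$ be an axial stable leaf. Among infinitely many integers, three are congruent modulo $d$. After applying an iterate of $f$, we obtain an unstable leaf $u$ which meets $f^{dm}(\ell)$ for three values of $m$.

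If $\ell\not\subset\Omega$, then $\ell$ lies in a wing $B$ of $\overline\Omega$. The wings $f^{dm}(B)$ have distinct edges, so they are pairwise disjoint, and $u$ meets three of them. But $u$ meets each edge at most once and crosses it there. So every wing that $u$ meets contains a half-line of $u$. This is impossible, because a line does not contain three disjoint half-lines.
\end{proof}

\section{The Mendes Conjecture: the full list of models}\label{sec:class}

This section proves Theorem A, taking the three cases in turn.

\subsection{Case 1: $f$ has a periodic point}

Let $p$ be periodic, and put
\[
\Omega^s=\{z:[z,p]\text{ exists}\},\qquad \Omega^u=\{z:[p,z]\text{ exists}\}.
\]
These are a stable band and an unstable band. The following fact is due to Mendes \cite{Mendes}. We include a proof, since it is short in the present language.

\begin{lemma}\label{lem:unique}
The point $p$ is the only periodic point of $f$. In particular it is fixed.
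\end{lemma}

\begin{proof}
Suppose $g=f^d$ fixes $p$ and a point $q\ne p$. Both bands are $g$-invariant. If $[q,p]$ existed it would be fixed by $g$, and so equal to both $p$ and $q$ by Remark~\ref{rmk:leaf}. Thus $q\notin\Omega^s$, and likewise $q\notin\Omega^u$.

The wing of $\overline{\Omega^s}$ containing $q$ is $g$-invariant, so its edge contains a fixed point of $g$. Replacing $q$ by this point, we may assume $q\in\partial\Omega^s$. By Lemma~\ref{lem:band}, some stable leaf $\ell$ then meets both $W^u(q)$ and $W^u(p)$.

In the same way $W^u(q)$ lies in a wing of $\overline{\Omega^u}$ whose edge is $W^u(r)$, with $g(r)=r$. The leaf $\ell$ must meet this edge. Put
\[
a=\ell\cap W^u(p)\in\Omega^u,\qquad c=\ell\cap W^u(r)\in\partial\Omega^u,
\]
and choose $w\in\ell\cap\Omega^u$ so close to $c$ that $[r,w]$ exists. The points $p_n=g^n([p,w])$ and $r_n=g^n([r,w])$ lie on a common unstable leaf, and tend to $p$ and $r$ respectively. For large $n$ the brackets $[a,p_n]$ and $[c,r_n]$ exist, and both equal the intersection of that leaf with $\ell$. They tend to $a$ and $c$ respectively, which is absurd because $a\ne c$.
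\end{proof}

\begin{prop}\label{prop:fixed}
The map $f$ is conjugate to one of the maps $(x,y)\mapsto(\pm2x,\pm y/2)$.
\end{prop}

\begin{proof}
By Remark~\ref{rmk:leaf} and the usual fundamental domain construction on a line, there are homeomorphisms $\xi\colon W^u(p)\to\R$ and $\eta\colon W^s(p)\to\R$ with $\xi\circ f=\pm2\xi$ and $\eta\circ f=\pm\eta/2$. Let $A$ be the linear map with these signs. Extend $\xi$ to $\Omega^s$ by $\xi(z)=\xi([z,p])$, and $\eta$ to $\Omega^u$ by $\eta(z)=\eta([p,z])$. The map
\[
\Phi=(\xi,\eta)\colon\ \Omega^s\cap\Omega^u\to\R^2
\]
is continuous, is injective by (F2), and satisfies $\Phi\circ f=A\circ\Phi$. By invariance of domain it is a homeomorphism onto an open $A$-invariant set.

This set contains both axes and a square $[-\delta,\delta]^2$. If $y\ne0$ and $|xy|\le\delta^2/2$, then the iterate of $(x,y)$ whose second coordinate has modulus in $(\delta/2,\delta]$ lies in that square. So, after rescaling $\xi$, the image of $\Phi$ contains
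\[
N_0=\{|xy|\le1\},
\]
a region adapted to $A$. By Proposition~\ref{prop:extend} it suffices to show that $N=\Phi^{-1}(N_0)$ is a region adapted to $f$. This follows from two claims.

\emph{The set $N$ is closed.} Let $z_n\in N$ tend to $z$, and write $\Phi(z_n)=(x_n,y_n)$. If this sequence is bounded then $z\in N$. Otherwise one coordinate tends to zero along a subsequence, and by symmetry we may assume $x_n\to0$. Fix $m$ so large that $[z,z_m]$ exists. Then
\[
[z,z_m]=\lim_n\,[z_n,z_m]=\lim_n\Phi^{-1}(x_n,y_m)=\Phi^{-1}(0,y_m)\in W^s(p).
\]
Hence $z\in W^s(p)\subset N$.

\emph{The set $S$ lies in $W^s(p)$, and so in the interior of $N$.} By Lemma~\ref{lem:unique} and Remark~\ref{rmk:leaf}, the only periodic leaves are $W^s(p)$ and $W^u(p)$. So Lemma~\ref{lem:axial} applies to both bands. Let $w\in\cJ^+(z)$. Lemmas~\ref{lem:prol} and~\ref{lem:axial} give $z\in\Omega^u$ and $w\in\Omega^s$. The points $z_n$ of Lemma~\ref{lem:prol}, taken with $z'=z$ and $w'=w$, satisfy
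\[
\Phi(z_n)=(\pm2^{-k_n}\xi(w),\eta(z))\to(0,\eta(z)).
\]
Therefore $z=\Phi^{-1}(0,\eta(z))\in W^s(p)$.
\end{proof}

\subsection{Case 2: $S$ is empty}\label{subsec:proper}

The argument here goes back to Ker\'ekj\'art\'o and Sperner. By Remark~\ref{rmk:proper}, $\R^2/f$ is a Hausdorff surface without boundary whose fundamental group is $\Z$. By the classification of surfaces \cite{Richards}, it is homeomorphic to the open annulus $\R^2/T$ or to the open M\"obius band $\R^2/G$. A lift of the homeomorphism conjugates $f$ to $T^{\pm1}$ or $G^{\pm1}$. The reflection $(x,y)\mapsto(-x,y)$ conjugates $T$ and $G$ to their inverses, so $f$ is conjugate to $T$ or $G$.

\subsection{Case 3: $f$ has no periodic point and $S$ is nonempty}\label{subsec:free}

Now no leaf is periodic, by Remark~\ref{rmk:leaf}. We first find substitutes for the bands of Case 1.

\begin{lemma}\label{lem:axis}
There are an $f$-invariant stable band $\Omega^s\supset U$, an $f$-invariant unstable band $\Omega^u\supset S$, and continuous surjections $\xi\colon\Omega^s\to(0,\infty)$ and $\eta\colon\Omega^u\to(0,\infty)$, such that
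\[
\xi\circ f=2\xi,\qquad\eta\circ f=\eta/2.
\]
Each level set of $\xi$ is a single stable leaf, and each level set of $\eta$ is a single unstable leaf.
\end{lemma}

\begin{proof}
By symmetry it suffices to construct $\Omega^s$ and $\xi$. Since $U\neq\emptyset$, Lemma~\ref{lem:prol} provides an axial stable leaf $\ell$. Hence there are an even $d>0$ and an unstable arc $\sigma\colon[0,1]\to\R^2$ from $\ell$ to $g(\ell)\ne\ell$, where $g=f^d$. Orient $\cF^u$ so that $\sigma$ is positive. As $d$ is even, $g$ preserves this orientation. Define a continuous path in the space of stable leaves by
\[
\ell_{m+t}=g^m\bigl(W^s(\sigma(t))\bigr),\qquad m\in\Z,\ t\in[0,1].
\]

For a stable leaf $\ell'$, let $H(\ell')$ be the side into which the oriented unstable leaves cross. Suppose a nondegenerate positive unstable arc runs from $\ell'$ to $\ell''$. By (F2), $\ell''\subset H(\ell')$ and $\ell'$ misses the closure of $H(\ell'')$. Hence $H(\ell'')\subsetneq H(\ell')$. It follows that $H(\ell_t)$ is strictly decreasing in $t$, so $t\mapsto\ell_t$ is injective. By (F4) it is a homeomorphism from $\R$ onto an open subset of the leaf space. Thus $\Omega^s=\bigcup_t\ell_t$ is a $g$-invariant stable band. It contains $U$ by Lemmas~\ref{lem:prol} and~\ref{lem:axial}.

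For $j=\pm1$, the set $f^j(\Omega^s)$ is also a $g$-invariant stable band. By Lemma~\ref{lem:axial} it contains all the leaves $g^m(\ell)$. By Lemma~\ref{lem:band}(1) it contains the arcs $g^m(\sigma)$, and hence all of $\Omega^s$. Therefore $f(\Omega^s)=\Omega^s$.

So $f$ induces a homeomorphism of $\{\ell_t\}\cong\R$ without fixed points. Any such homeomorphism is conjugate to doubling on $(0,\infty)$, and the conjugacy defines $\xi$.
\end{proof}

For any unstable leaf $u$, the function $\xi$ is continuous and injective on the interval $u\cap\Omega^s$, so it is strictly monotone there. The same holds for $\eta$ along stable leaves.

\begin{lemma}\label{lem:end}
A point $z$ lies in $S$ if and only if $z\in\Omega^u$ and there are points $z_n\in W^u(z)\cap\Omega^s$ with $z_n\to z$ and $\xi(z_n)\to0$. In that case $z\in\partial\Omega^s$, and $z$ is the endpoint of $W^u(z)\cap\Omega^s$ at which $\xi$ tends to zero.
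\end{lemma}

\begin{proof}
If $w\in\cJ^+(z)$, then $z\in\Omega^u$ and $w\in\Omega^s$, and Lemma~\ref{lem:prol} gives such points with $\xi(z_n)=2^{-k_n}\xi(w)$. Whenever such points exist, the last sentence of the lemma follows, because $\xi$ is positive and continuous on $\Omega^s$ and monotone along $W^u(z)$. By symmetry, each $w\in U$ is the endpoint of $W^s(w)\cap\Omega^u$ at which $\eta$ tends to zero.

Conversely, let $z$ satisfy the condition and choose any $w\in U$. For large $k$ there is a point $a_k\in W^u(z)\cap\Omega^s$ with $\xi(a_k)=2^{-k}\xi(w)$, and $a_k\to z$. The point $f^k(a_k)$ lies on $W^s(w)\cap\Omega^u$, and $\eta(f^k(a_k))=2^{-k}\eta(z)\to0$. Hence $f^k(a_k)\to w$, and $z\in S$.
\end{proof}

Let $P=\Omega^s\cap\Omega^u$. By Lemma~\ref{lem:end}, the sets $P$, $S\subset\Omega^u\setminus\Omega^s$ and $U\subset\Omega^s\setminus\Omega^u$ are disjoint. On their union $\widehat P$ define
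\[
\Phi=(\xi,\eta)\ \text{ on }P,\qquad\Phi=(0,\eta)\ \text{ on }S,\qquad\Phi=(\xi,0)\ \text{ on }U.
\]
Then $\Phi\circ f=L\circ\Phi$.

\begin{lemma}\label{lem:chart}
\begin{enumerate}
\item $\Phi$ is a homeomorphism from $\widehat P$ onto a relatively open subset of $[0,\infty)^2$.
\item The sets $I=\eta(S)$ and $J=\xi(U)$ are admissible.
\item For some $c>0$, the set $\Phi(P)$ contains every $(x,y)\in(0,\infty)^2$ with $xy\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map is injective on $P$ by (F2). It is injective on $S$ because, by Lemma~\ref{lem:end}, an unstable leaf contains at most one point of $S$. Likewise it is injective on $U$, and the three images are disjoint. On the open set $P$ it is a local homeomorphism, by invariance of domain.

Given $z\in S$, choose a box $R\subset\Omega^u$ centered at $z$, with coordinates $(a,b)\in[-1,1]^2$, such that $R\cap\Omega^s=\{a>0\}$. By Lemma~\ref{lem:prol} the arc $\{a=0\}$ lies in $S$. Since $\widehat P\subset\overline{\Omega^s}$, the interior of $R$ meets $\widehat P$ exactly in $[0,1)\times(-1,1)$. In $R$, the function $\eta$ is a strictly monotone continuous function of $b$ alone. For $a>0$, the function $\xi$ is a strictly monotone continuous function of $a$ alone, and it tends to zero as $a\to0$. So $\Phi$ maps this neighborhood of $z$ in $\widehat P$ homeomorphically onto a set of the form $[0,\delta)\times(y_1,y_2)$. Points of $U$ are treated symmetrically.

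(2) The set $I$ is nonempty and invariant under doubling, and it is open by (1). If $I=(0,\infty)$, then $S$ is a connected subset of $\partial\Omega^s$, so it lies in a single leaf. This leaf would be $f$-invariant, which is impossible. The same argument applies to $J$.

(3) By (1), $\Phi(P)$ contains a segment $(0,\delta]\times\{y_0\}$, and hence all the segments $(0,2^j\delta]\times\{2^{-j}y_0\}$, $j\in\Z$. Let $x,y>0$ with $xy\le c=\delta y_0/2$, and choose $j$ with $2^{-j-1}y_0\le y\le2^{-j}y_0$. Then $x\le2^j\delta$, so $(x,2^{-j}y_0)$ and $(x,2^{-j-1}y_0)$ both lie in $\Phi(P)$. By Lemma~\ref{lem:band}(1) applied to $\Omega^u$, the set $\Phi(P)$ meets each vertical line in an interval. Hence $(x,y)\in\Phi(P)$.
\end{proof}

Rescale $\xi$ so that $c=1$, and define $I$ and $J$ using the rescaled coordinates.

\begin{prop}\label{prop:free}
The map $f$ is conjugate to $L_{I,J}$.
\end{prop}

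\begin{proof}
The set
\[
N_0=\{(x,y)\in D_{I,J}:\ x\ge0,\ y\ge0,\ xy\le1\}
\]
is an invariant region in the plane $D_{I,J}$. Its edges are the hyperbola branch $xy=1$ and the components of $\{0\}\times I$ and $J\times\{0\}$. An admissible set omits a whole orbit of the doubling map, so none of its components is periodic. By \eqref{eqn:SU}, $N_0$ is adapted to $L_{I,J}$.

By Lemma~\ref{lem:chart}, $\Phi$ restricts to a conjugacy from $N=\Phi^{-1}(N_0)$ onto $N_0$, taking $S$ to $\{0\}\times I$. Once we know that $N$ is closed, it is a region adapted to $f$, and Proposition~\ref{prop:extend} finishes the proof.

Let $z\in\overline N$. Since $N\cap P$ is dense in $N$, there are $z_n\in N\cap P$ tending to $z$. Write $\Phi(z_n)=(x_n,y_n)$. If both coordinates are bounded away from zero, the sequence stays in a compact subset of $N_0$, and $z\in N$. Otherwise, by symmetry and after passing to a subsequence, $x_n\to0$. Fix $m$ so large that $w=[z,z_m]$ exists. Then $w\in\Omega^u$. The points $[z_n,z_m]$ lie in $W^u(w)\cap\Omega^s$ and tend to $w$, and $\xi([z_n,z_m])=x_n\to0$. Lemma~\ref{lem:end} gives $w\in S$. As $S$ is a union of stable leaves, $z\in S\subset N$.
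\end{proof}

Propositions~\ref{prop:fixed} and~\ref{prop:free}, with \S\ref{subsec:proper}, prove Theorem A.

\section{The comb maps}\label{sec:comb}

\subsection{Conjugacy invariants}

We first restate the condition in Theorem B. Write $I\sim I'$ if there is an increasing homeomorphism $\kappa\colon I\to I'$ with $\kappa(2y)=2\kappa(y)$.

\begin{lemma}\label{lem:cyclic}
For admissible sets, $I\sim I'$ if and only if $\cC(I)\cong\cC(I')$. Every nonempty countable cyclically ordered set is isomorphic to some $\cC(I)$.
\end{lemma}

\begin{proof}
Such a $\kappa$ induces an isomorphism of the cyclic orders. Conversely, given an isomorphism, choose components $(a,b)$ of $I$ and $(a',b')$ of $I'$ representing corresponding elements. The components of $I$ inside $(a,2a)$ represent each element of $\cC(I)$ once. Their linear order is obtained by cutting the cyclic order just before $(a,b)$. So the isomorphism matches them, in order, with the components of $I'$ inside $(a',2a')$. Define $\kappa$ to be increasing and affine on each of them, and extend it by $\kappa(2y)=2\kappa(y)$.

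For the second statement, cut the given cyclic order to a linear order $\prec$ on a finite or infinite set $\{c_1,c_2,\dots\}$. Put $a_n=1+\sum_{c_m\prec c_n}2^{-m}$. The intervals $(a_n,a_n+2^{-n})$ are disjoint, lie in $(1,2)$, and are ordered according to $\prec$. Let $I$ be the union of their multiples by the integer powers of $2$.
\end{proof}

The map $\kappa$ need not extend to a homeomorphism of $(0,\infty)$, since a gap of $I$ may correspond to a single point outside $I'$. The next lemma shows that gaps can be collapsed without changing the conjugacy class.

\begin{lemma}\label{lem:collapse}
Let $I,I',J$ be admissible. Let $\pi\colon(0,\infty)\to(0,\infty)$ be continuous and nondecreasing, with $\pi(2y)=2\pi(y)$, and suppose $\pi$ maps $I$ bijectively onto $I'$. Then $L_{I,J}$ is conjugate to $L_{I',J}$.
\end{lemma}

\begin{proof}
Extend $\pi$ continuously to $\R$ by $\pi(y)=y$ for $y\le0$. With $t_+=\max(t,0)$, put
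\[
h(x,y)=\bigl(x,\ \pi(y)+x_+\,(y_+)^2\bigr).
\]
This map is continuous and commutes with $L$. The vertical slice of $D_{I,J}$ over $x$ is $I$ if $x\le0$, is $\R$ if $x\in J$, and is $(0,\infty)$ otherwise. For $x\le0$, the second coordinate of $h$ maps $I$ bijectively to $I'$. For $x>0$, it is an increasing homeomorphism of $\R$ fixing $0$. So $h$ is a continuous bijection $D_{I,J}\to D_{I',J}$, and it is a homeomorphism by invariance of domain.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose $I\sim I'$ by means of $\kappa$, and put $I''=\{y+\kappa(y):y\in I\}$. This set is open, invariant under doubling and homeomorphic to the disconnected set $I$, so it is admissible. The maps
\[
y+\kappa(y)\mapsto y,\qquad y+\kappa(y)\mapsto\kappa(y)
\]
are increasing $1$-Lipschitz bijections from $I''$ to $I$ and $I'$, and they commute with doubling. Extend them by continuity to the closure of $I''$ in $(0,\infty)$, and affinely over the remaining intervals. By Lemma~\ref{lem:collapse}, both $L_{I,J}$ and $L_{I',J}$ are conjugate to $L_{I'',J}$. Exchanging the coordinates conjugates $L_{I,J}$ to $L_{J,I}^{-1}$, so we can likewise replace $J$ by any $J'\sim J$. This proves sufficiency.

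Now let $h$ conjugate $L_{I,J}$ to $L_{I',J'}$. By \eqref{eqn:SU}, $h$ takes $J\times\{0\}$ onto $J'\times\{0\}$, and $h(0,y)=(0,\kappa(y))$ for a homeomorphism $\kappa\colon I\to I'$ commuting with doubling. The complement of the axes in $D_{I,J}$ has exactly one invariant component, namely $Q=(0,\infty)^2$. Hence $h(Q)=Q$.

Fix $x\in J$, and let $y_1,y_2,y_3\in I$ be distinct. Consider arcs which lie in $Q$ except for their endpoints. By the Jordan curve theorem, $y_2$ lies between $y_1$ and $y_3$ if and only if every such arc from $(0,y_1)$ to $(0,y_3)$ meets every such arc from $(0,y_2)$ to $(x,0)$. So $\kappa$ preserves betweenness, and is monotone. Since $\kappa(2y)>\kappa(y)$, it is increasing. Thus $I\sim I'$, and symmetrically $J\sim J'$.

It remains to distinguish the other maps in Theorem A. Only the four linear maps have a fixed point, and they differ in whether they preserve the orientations of the lines $S$ and $U$. Only $T$ and $G$ have $S=\emptyset$, and $G$ reverses orientation while $T$ does not. Lemma~\ref{lem:cyclic} completes the proof.
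\end{proof}

\subsection{Complete metrics}

In \cite{GN1} the Euclidean metric is made complete by multiplying it by an $L$-invariant function. This cannot work on $D_{I,J}$. A continuous invariant function takes the same value at $(2^{-k}x,y)$ and $(x,2^{-k}y)$, so it is constant on $\{0\}\times I$, and the leaves there would have finite length. We use instead two different weights, each monotone along orbits.

\begin{prop}\label{prop:metric}
For admissible $I$ and $J$ there are continuous functions $a,b\colon D_{I,J}\to[1,\infty)$ such that
\begin{equation}\label{eqn:mono}
a\le a\circ L\le2^{12}a,\qquad b\le b\circ L^{-1}\le2^{12}b,
\end{equation}
and the metric $a^2dx^2+b^2dy^2$ is complete.
\end{prop}

\begin{proof}
Write $D=D_{I,J}$. Rescaling the two coordinates commutes with $L$, so we may assume $1\notin I\cup J$. Put
\[
\alpha(x)=\dist(x,\R\setminus J),\qquad\beta(y)=\dist(y,\R\setminus I),\qquad\tau(x,y)=\max(xy,0).
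\]
The functions $\alpha$ and $\beta$ are $1$-Lipschitz, commute with doubling, and vanish on $(-\infty,0]$ and at every integer power of $2$. At each point of $D$ at least one of $\alpha,\beta,\tau$ is positive. At each point of $\overline D\setminus D$ all three vanish. Define
\[
r_1=\frac{\alpha(x)+\beta(y)^3}{x}+\tau\quad(x>0),\qquad
r_2=\frac{\beta(y)+\alpha(x)^3}{y}+\tau\quad(y>0),
\]
and, on $D$,
\[
a=\begin{cases}\max(1,r_1^{-3})&x>0,\\ 1&x\le0,\end{cases}\qquad
b=\begin{cases}\max(1,r_2^{-3})&y>0,\\ 1&y\le0.\end{cases}
\]
At a point $(0,y)\in D$ we have $\beta(y)>0$, so $r_1$ tends to infinity and $a=1$ nearby. Thus $a$ is continuous, and likewise $b$. Moreover
\[
r_1\circ L=\frac{\alpha(x)+\beta(y)^3/16}{x}+\tau
\]
lies between $r_1/16$ and $r_1$. This and the symmetric computation give \eqref{eqn:mono}.

Suppose the metric is not complete. Joining the terms of a subsequence of a divergent Cauchy sequence gives a piecewise $C^1$ path $\gamma\colon[0,\infty)\to D$ of finite length with no limit in $D$. Since $a,b\ge1$, the path converges in $\R^2$ to a point of $\overline D\setminus D$. It stays in a square $[-M,M]^2$ with $M\ge1$. Put $c=(12M^3)^{-3}$. We show that every tail of $\gamma$ has length at least $c/4$, which is a contradiction.

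For $\varepsilon=2^{-n}<1/M$, let $\alpha_\varepsilon(x)=\alpha(x)/x$ if $x\ge\varepsilon^2$, and $\alpha_\varepsilon(x)=0$ otherwise. Define $\beta_\varepsilon$ from $\beta$ in the same way. Both are continuous, since $\alpha(\varepsilon^2)=\beta(\varepsilon^2)=0$, and both are $2\varepsilon^{-2}$-Lipschitz. So on the square, the function
\[
m_\varepsilon(x,y)=\max\{\alpha_\varepsilon(x),\ \beta_\varepsilon(y),\ \tau(x,y)\}
\]
is $2\varepsilon^{-2}$-Lipschitz in each variable. Consider a point $(x,y)$ of
\[
Z_\varepsilon=\{z\in D\cap[-M,M]^2:\ \varepsilon\le m_\varepsilon(z)\le2\varepsilon\}.
\]
\begin{itemize}
\item If $x<\varepsilon^2$, then $\tau\le M\varepsilon^2<\varepsilon$ (when $x\le0$ we have $y>0$, so $\tau=0$). Hence near this point $m_\varepsilon=\beta_\varepsilon(y)$, which does not depend on $x$.
\item If $x\ge\varepsilon^2$, then $\alpha(x)/x\le2\varepsilon$ and $\tau\le2\varepsilon$. Also $\beta(y)\le2M\varepsilon$, because $\beta(y)\le2\varepsilon y$ for $y\ge\varepsilon^2$ and $\beta(y)\le\varepsilon^2$ otherwise. Hence $r_1\le4\varepsilon+8M^3\varepsilon\le12M^3\varepsilon$. This gives $a\ge c\varepsilon^{-3}$, that is, $2\varepsilon^{-2}\le(2\varepsilon/c)\,a$.
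\end{itemize}
The same alternative holds for $y$ and $b$. Write $\gamma(t)=(x(t),y(t))$. The function $m_\varepsilon\circ\gamma$ is locally Lipschitz, and for almost every $t$ with $\gamma(t)\in Z_\varepsilon$ we obtain
\begin{equation}\label{eqn:cross}
|(m_\varepsilon\circ\gamma)'|\le\frac{2\varepsilon}{c}\bigl(a|x'|+b|y'|\bigr)\le\frac{4\varepsilon}{c}\,\|\gamma'\|.
\end{equation}

Given $t_0$, we have $m_\varepsilon(\gamma(t_0))>2\varepsilon$ for all small $\varepsilon$, because $\gamma(t_0)\in D$. Fix such an $\varepsilon$. As $t\to\infty$, $m_\varepsilon(\gamma(t))\to0$. So after time $t_0$ there is a subpath in $Z_\varepsilon$ along which $m_\varepsilon$ passes from $2\varepsilon$ to $\varepsilon$. By \eqref{eqn:cross} its length is at least $c/4$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For a comb map, take $a$ and $b$ from Proposition~\ref{prop:metric}. Using a partition of unity, choose $C^\infty$ functions with $a\le\tilde a\le\frac43a$ and $b\le\tilde b\le\frac43b$. The metric $\tilde a^2dx^2+\tilde b^2dy^2$ is complete. By \eqref{eqn:mono}, $DL$ multiplies the length of every horizontal vector by a factor in $[\frac32,2^{14}]$, and $DL^{-1}$ does the same to vertical vectors. So the horizontal and vertical foliations of $D_{I,J}$ give the required structure.

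For the linear maps, use the Euclidean metric.

For $G$ and $T$ we recall White's construction \cite{White} (see also \cite{GN1,LRR}). Take a smooth function $\theta$ with $\theta(x+1)=-\theta(x)$, equal to $0$ on one interval and to $\pi/2$ on another. Put
\[
\omega_1=\cos\theta(x)\,dx+\sin\theta(x)\,dy,\qquad\omega_2=-\sin\theta(x)\,dx+\cos\theta(x)\,dy.
\]
Then $G^*\omega_1=\omega_1$ and $G^*\omega_2=-\omega_2$. In the metric $4^x\omega_1^2+4^{-x}\omega_2^2$, the map $G$ doubles lengths along $\ker\omega_2$ and halves them along $\ker\omega_1$. A path of finite length crosses only finitely many of the periodically repeated strips in $x>0$ on which $\omega_1=dx$, and only finitely many of those in $x<0$ on which $\omega_2=\pm dx$. So $x$ is bounded along the path. There the metric is comparable to the Euclidean one, so the path converges, and the metric is complete. Finally, $G^2$ is linearly conjugate to $T$.
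\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) There are $2^{\aleph_0}$ types of countable linear orders with a least element. Each countable cyclic order is obtained by closing up at most countably many of them, one for each choice of that element. So there are $2^{\aleph_0}$ countable cyclic order types, and Theorems A, B and C give the count.

(2) Transport the flow to the model given by Theorem A. Each map of the flow commutes with the model, so it preserves $S$, $U$ and the fixed point set $F$. By continuity in time, the model preserves orientation and each component of $S\setminus F$ and $U\setminus F$. Among the maps in Theorem A only $L$ and $T$ do so.

(3) It suffices to exclude Case 3. In that case $S$ is a nonempty invariant union of nonperiodic stable leaves, so it contains infinitely many leaves. By Lemma~\ref{lem:end}, any neighborhood of one of them in the leaf space contains all leaves on which $\xi$ is small enough. So they are pairwise nonseparated. The same holds for the unstable leaves in $U$.
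\end{proof}

\begin{remark}
In Corollary~\ref{cor:main}(2), the flow cannot be replaced by the existence of roots of every order among homeomorphisms. For each $n$, choose an admissible set $I_n$ which is invariant under multiplication by $2^{1/n}$ and whose components are densely ordered. Then $L_{I_n,I_n}$ is the $n$-th iterate of the map $(x,y)\mapsto(2^{1/n}x,2^{-1/n}y)$ of $D_{I_n,I_n}$. By Cantor's theorem on countable dense orders, all the $\cC(I_n)$ are isomorphic. By Theorems B and C, $L_{I_1,I_1}$ is an Anosov diffeomorphism which has roots of every order and is conjugate to neither $L$ nor $T$.
\end{remark}

\end{document}
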